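\documentclass[12pt,a4paper]{amsart}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Bas}{\mathcal{A}}
\newcommand{\sdiam}{\operatorname{diam}^{\#}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
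\newenvironment{subproof}
 {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\triangle$}}
 {\end{proof}}

\begin{document}
\title[Non-recurrent and summable entire functions]
{Docility of non-recurrent and summable\\ transcendental entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transcendental entire function with bounded postsingular set is \emph{docile} if
its dynamics on the Julia set is, in a natural way, a quotient of that of a
disjoint-type function. Alhamed, Rempe and Sixsmith established docility for
geometrically finite functions with bounded criticality on the Julia set. We weaken
both hypotheses. Singular orbits in the Julia set may be infinite, provided that the
function is non-recurrent or satisfies a summability condition, and bounded
criticality is replaced by the absence of \emph{quasi-asymptotic values} from the
Julia set. If the Julia set contains only finitely many singular values, then the
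latter condition is necessary as well as sufficient. For functions of finite order it
takes an explicit form.

As an application, we construct a postsingularly finite function that has no
asymptotic values and is not docile. This answers a question of Bergweiler and Rempe.
We also show that $e^{2\pi i\omega}\sin z$ is docile when $\omega$ is an irrational
number of bounded type.
\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be an entire function, with Fatou set $F(f)$ and Julia set $J(f)$. When $f$ is
a polynomial of degree $d\geq2$ and $J(f)$ is connected, the B\"ottcher map conjugates
$z\mapsto z^d$ outside the closed unit disc to $f$ on its basin of infinity. This
conjugacy has continuous boundary values precisely when $J(f)$ is locally connected.
It then exhibits the dynamics on $J(f)$ as a quotient of the dynamics of $z^d$ on the
circle.

Now let $f$ be transcendental. We write $S(f)$ for the set of \emph{singular values},
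that is, the closure of the set of critical and finite asymptotic values. The closure
$P(f)$ of its forward orbit is the \emph{postsingular set}, and $I(f)$ is the set of
points whose orbits tend to infinity. \emph{Throughout the paper, $f$ is a
transcendental entire function and $P(f)$ is bounded.} The part of $z^d$ is now played
by $g(z):=f(\lambda z)$, with $\lambda$ small. This map is of \emph{disjoint type}:
$F(g)$ is connected and $P(g)$ is a compact subset of it. Work of Rempe \cite{R} leads
to a natural bijection $\theta\colon I(g)\to I(f)$, which we recall in
Section~\ref{S.docile}. Following Alhamed, Rempe and Sixsmith \cite{ARS}, we call $f$
\emph{docile} if $\theta$ has a continuous extension
$J(g)\cup\{\infty\}\to J(f)\cup\{\infty\}$.

This property was proved by Rempe \cite{R} for hyperbolic functions and by
Mihaljevi\'c \cite{M2} for strongly subhyperbolic ones. The most general earlier result
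that we know is the following; see also the survey \cite[Section~8.8]{BeRe}. Here $f$
is \emph{geometrically finite} if $S(f)\cap F(f)$ is compact and $P(f)\cap J(f)$ is
finite. It has \emph{bounded criticality} on $J(f)$ if no asymptotic value lies in
$J(f)$ and the local degrees $\deg(f,z)$, $z\in J(f)$, are bounded.

\begin{thm}[{\cite[Theorem~1.3]{ARS}}]\label{thm:ARS}
If $f$ is geometrically finite and has bounded criticality on $J(f)$, then $f$ is
docile.
\end{thm}

Pardo-Sim\'on \cite{PS} has constructed related models for certain functions with
escaping critical values. Local connectivity of the Julia set has also been studied
beyond the geometrically finite case, for example in \cite{BM,QW,YZZ}, but for
transcendental functions it does not imply docility.

Both hypotheses of Theorem~\ref{thm:ARS} raise questions. For polynomials, local
connectivity of a connected Julia set is known under much weaker conditions than
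geometric finiteness, such as semihyperbolicity \cite{CJY} or summability \cite{RLS}.
As for bounded criticality, a logarithmic singularity over a point of $J(f)$ prevents
docility, but the role of the bound on the degrees has been unclear. Bergweiler and
Rempe \cite[Question~8.29]{BeRe} ask whether a geometrically finite function with no
asymptotic values in its Julia set can fail to be docile. We address both points.

Let $\Bas(f)$ denote the union of the attracting and parabolic basins of $f$.

\begin{defn}[Non-recurrent and summable functions]\label{defn:classes}
We call $f$ \emph{admissible} if $S(f)\cap F(f)$ is a compact subset of $\Bas(f)$. An
admissible function is
\begin{enumerate}[(a)]
\item \emph{non-recurrent} if no critical point $c\in J(f)$ belongs to the closure of
$\{f^n(c)\colon n\geq1\}$;
\item \emph{summable} if $S(f)\cap J(f)$ is finite, and each of its points $v$ either
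is eventually mapped to a repelling or parabolic cycle, or satisfies
\[ \sum_{n\geq0}\frac{1}{|(f^n)'(v)|}<\infty. \]
\end{enumerate}
\end{defn}

A geometrically finite function has bounded postsingular set, satisfies
$F(f)=\Bas(f)$, and has only repelling and parabolic cycles in $J(f)$
\cite[Proposition~2.5]{M1}. It therefore belongs to both classes. The first class
allows infinitely many singular values in $J(f)$. The second allows recurrent critical
points, and includes the admissible functions whose finitely many singular values in
$J(f)$ satisfy the Collet--Eckmann condition. Parabolic cycles are permitted in both.

In these classes, the obstruction to docility is the following generalisation of an
asymptotic value. A \emph{lift} of a curve $\alpha$, of order $n\geq0$, is a curve
$\beta$ with $f^n\circ\beta=\alpha$.

\begin{defn}[Quasi-asymptotic values]\label{defn:qa}
A sequence of curves $\alpha_k$ tending to infinity is \emph{negligible} if the
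supremum of the spherical diameters of all lifts of $\alpha_k$, of all orders, tends to
zero as $k\to\infty$. A point $v\in\CC$ is a \emph{quasi-asymptotic value} if, for every
neighbourhood $U$ of $v$, the set $f^{-1}(U)$ contains a sequence of curves that tends
to infinity and is not negligible.
\end{defn}

We can now state our main result.

\begin{thm}\label{thm:main}
Suppose that $f$ is non-recurrent or summable. If $J(f)$ contains no quasi-asymptotic
value, then $f$ is docile. If $S(f)\cap J(f)$ is finite, then the converse also holds.
\end{thm}

In particular, this determines exactly which geometrically finite functions are docile.
Although Definition~\ref{defn:qa} involves iteration, it can often be checked without
any. We write $\exp^m$ for the $m$th iterate of the exponential, and set
\[ A_m(x,y):=\{z\colon \exp^m(x)\leq|z|\leq\exp^m(y)\},\qquad 0<x<y. \]

\begin{thm}[Detecting quasi-asymptotic values]\label{thm:detect}\mbox{}
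\begin{enumerate}[(a)]
\item Asymptotic values are quasi-asymptotic, and quasi-asymptotic values are
singular.\label{det:a}
\item Let $v$ be an isolated point of $S(f)$ that is not an asymptotic value. If there
is $\kappa<1/2$ such that $\deg(f,c)=O(|c|^\kappa)$ as $c\to\infty$ in $f^{-1}(v)$, then
$v$ is not quasi-asymptotic.\label{det:b}
\item Let $f$ have finite order. Then $v$ is quasi-asymptotic if and only if, for every
neighbourhood $U$ of $v$, there are $0<x<y$ and infinitely many $m$ such that a curve in
$f^{-1}(U)$ joins the two boundary circles of $A_m(x,y)$.\label{det:c}
\end{enumerate}
\end{thm}

The following consequence already contains Theorem~\ref{thm:ARS}.

\begin{cor}[Critical points of growing degree]\label{cor:degree}
Suppose that $f$ is non-recurrent or summable, and that $S(f)\cap J(f)$ is finite and
contains no asymptotic value. If there is $\kappa<1/2$ such that
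$\deg(f,c)=O(|c|^\kappa)$ as $c\to\infty$ in $J(f)$, then $f$ is docile.
\end{cor}

\begin{remark}
The proofs of \cite[Corollaries~1.4--1.6]{ARS} use nothing about $f$ beyond docility.
So, for the docile functions found here, $I(f)$ has uncountably many components, and
$J(f)$ is a pinched Cantor bouquet if $f$ has finite order.
\end{remark}

The converse part of Theorem~\ref{thm:main} allows us to answer the question of
Bergweiler and Rempe.

\begin{thm}[Failure of docility without asymptotic values]\label{thm:counter}
There is a transcendental entire function $f$ of order at most one, with
$P(f)=\{0,1\}$ and with no finite asymptotic values, that is not docile.
\end{thm}

The proof of Theorem~\ref{thm:ARS} rests on an expanding metric, obtained from an
orbifold, in which pullbacks contract at a summable rate. This orbifold is not available
when $P(f)\cap J(f)$ is infinite or the local degrees are unbounded. Our starting point
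is that no rate of contraction is needed. Let us say that $f$ is \emph{shrinking} if
there is a compact set $X\subset\CC$, with $f(X)\subset X$, such that every point of
$\CC$ has a neighbourhood $U$ for which
\begin{equation}\label{eq:shrinking}
\sup\{\sdiam\alpha\colon \alpha\text{ is a curve with }f^n(\alpha)\subset U\setminus X\}
\to0\quad\text{as }n\to\infty .
\end{equation}
Here $\sdiam$ denotes spherical diameter, and $\sup\emptyset=0$.

\begin{thm}[Shrinking implies docility]\label{thm:criterion}
Every shrinking function is docile.
\end{thm}

The proof adapts the classical shadowing argument for expanding maps, with an additional
estimate for excursions towards infinity. To verify~\eqref{eq:shrinking}, we separate
what happens near infinity, which is governed by quasi-asymptotic values, from what
happens near $P(f)$. There it suffices to know that no non-degenerate continuum stays
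small for ever. This is a local form of Kato's continuum-wise expansivity \cite{K}. For
non-recurrent functions we obtain it from the version of Ma\~n\'e's theorem due to Rempe
and van Strien \cite{RvS}. For summable functions we use Przytycki's shrinking
neighbourhoods \cite{Pr}, following Rivera-Letelier's treatment of rational maps
\cite{RL}.

Theorem~\ref{thm:criterion} also applies outside these two classes. Combined with a
theorem of Yang, Zhang and Zhang \cite{YZZ}, it gives the following.

\begin{cor}[Siegel discs]\label{cor:siegel}
If $\omega$ is an irrational number of bounded type, then
$z\mapsto e^{2\pi i\omega}\sin z$ is docile.
\end{cor}

We leave open whether the converse in Theorem~\ref{thm:main} holds when
$S(f)\cap J(f)$ is infinite.

\subsection*{Structure}
Section~\ref{S.docile} recalls the construction of $\theta$, and
Section~\ref{S.pullbacks} collects standard facts about pullbacks.
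Theorem~\ref{thm:detect} is proved in Section~\ref{S.qa}. In Section~\ref{S.expansive}
we show that non-recurrent and summable functions are expansive, and in
Section~\ref{S.shrinking} we pass from expansivity to shrinking. Section~\ref{S.docility}
contains the proofs of Theorems~\ref{thm:criterion} and~\ref{thm:main} and of the two
corollaries. The examples, including that of Theorem~\ref{thm:counter}, are in
Section~\ref{S.examples}.

\subsection*{Notation and terminology}
We write $\DD$ for the unit disc, $\HH$ for the upper half-plane and $B(a,r)$ for the
open Euclidean disc; $\dist$ is Euclidean distance. Unless stated otherwise, a curve is
a continuous map from a compact interval to $\CC$; we use the same symbol for its image.
A sequence of sets \emph{tends to infinity} if each compact subset of $\CC$ meets only
finitely many of its terms. The hyperbolic metric of a domain $V$ has curvature $-1$,
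density $\rho_V$ and length $\ell_V$. \emph{Cylindrical length} is length in the metric
$|dz|/|z|$. We abbreviate $P:=P(f)$ and $P_J:=P\cap J(f)$, and $\Par(f)$ is the set of
parabolic periodic points. For background, see \cite{B,EL,Mi}.

\section{Docile functions}\label{S.docile}
Everything in this section is taken from \cite[Section~2]{ARS}. Choose $L>K>0$ with
$P\subset B(0,K)$ and $f(\overline{B(0,K)})\subset B(0,L)$. Set $\lambda:=K/L$ and
$g(z):=f(\lambda z)$. Then $g(\overline{B(0,L)})\subset B(0,L)$ and
$P(g)\subset B(0,L)$. The set $J(g)$ lies in $\{|z|>L\}$ and contains $I(g)$ as a dense
subset, and $J(g)\cup\{\infty\}$ is connected.

By successive lifting, one obtains for each $z\in J(g)$ a unique continuous path
$t\mapsto\theta^t(z)$, $t\geq0$, such that
\begin{equation}\label{eq:theta}
\theta^t(z)=(1-(1-\lambda)t)z\quad(0\leq t\leq1),\qquad
f(\theta^{t+1}(z))=\theta^t(g(z))\quad(t\geq0).
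\end{equation}

\begin{prop}[{\cite[Theorem~2.2, Proposition~2.3 and Observation~2.4]{ARS}}]
\label{prop:ARS}\mbox{}
\begin{enumerate}[(a)]
\item On $I(g)$, the maps $\theta^n$ converge pointwise to a bijection
$\theta\colon I(g)\to I(f)$.
\item If this convergence is uniform in the spherical metric, then $f$ is
docile.\label{ARS:b}
\item If $f$ is docile, then the extension of $\theta$ fixes $\infty$, maps $J(g)$ onto
$J(f)$, and satisfies $f\circ\theta=\theta\circ g$ on $J(g)$.\label{ARS:c}
\end{enumerate}
\end{prop}

As explained in \cite[Section~2]{ARS}, docility does not depend on the choice of $K$
and $L$.

\section{Hyperbolic geometry and pullbacks}\label{S.pullbacks}
Let $W$ be the unbounded component of $\CC\setminus P$. Since $P$ has at least two
points \cite[Proposition~3.1]{BeniniRempe}, $W$ is hyperbolic. The image of a bounded
component of $\CC\setminus P$ is a bounded domain with boundary in $P$, and hence does
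not meet $W$. So the compact set $\CC\setminus W$ is forward invariant,
$f^{-1}(W)\subset W$, and $f\colon f^{-1}(W)\to W$ is a covering. We shall often use the
standard estimate
\begin{equation}\label{eq:standard}
\rho_V(z)\geq\frac1{2|z|},\quad\text{if $V\subset\CC\setminus\{0\}$ is simply connected.}
\end{equation}

The two lemmas of this section are essentially known; compare
\cite[Section~3]{BeniniRempe} for the first and \cite[Theorem~1]{BM} for the second.

\begin{lem}[The hyperbolic metric of $W$]\label{lem:metric}\mbox{}
\begin{enumerate}[(a)]
\item There is $C_0$ such that each curve $\alpha\subset W$ has spherical length at most
$C_0\ell_W(\alpha)$.\label{met:a}
\item $\rho_W(z)=O(1/(|z|\log|z|))$ as $z\to\infty$.\label{met:b}
\item The hyperbolic derivative satisfies $\|Df(z)\|_W\geq1$ on $f^{-1}(W)$, and tends to
$\infty$ as $z\to\infty$.\label{met:c}
\end{enumerate}
\end{lem}
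\begin{proof}
Take distinct $a,b\in P$. Comparing $W$ with $\CC\setminus\{a,b\}$ gives~\ref{met:a}, and
comparing it with the exterior of a disc gives~\ref{met:b}. Next,
$\|Df\|_W=\rho_{f^{-1}(W)}/\rho_W\geq1$. By \cite[Lemma~3.2]{BeniniRempe} (also stated as
\cite[Lemma~4.7]{ARS}), $f^{-1}(\{a,b\})$ meets $\{2r\leq|w|\leq8r\}$ for all large $r$.
Let $w$ be such a point for $r=|z|$. As $f^{-1}(W)\subset\CC\setminus\{a,w\}$, we get
$\rho_{f^{-1}(W)}(z)\geq\mathrm{const}/|z|$. Together with~\ref{met:b}, this
proves~\ref{met:c}.
\end{proof}

The \emph{width} $|\alpha|_W$ of a curve $\alpha\subset W$ is the least $M$ such that
every subcurve of $\alpha$ is homotopic in $W$, with fixed endpoints, to a curve of
hyperbolic length at most $M$. By Lemma~\ref{lem:metric},
\begin{equation}\label{eq:width}
\sdiam\beta\leq C_0|\beta|_W\leq C_0|\alpha|_W\quad\text{for every lift $\beta$ of $\alpha$.}
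\end{equation}

\begin{lem}[Small pullbacks]\label{lem:small}\mbox{}
\begin{enumerate}[(a)]
\item For fixed $n$, the spherical diameters of the components of $f^{-n}(B(x,r))$ tend
to zero uniformly as $r\to0$, for $x$ in any bounded set.\label{sm:a}
\item If $Y\subset W$ is compact, then the spherical derivatives, at points of $Y$, of
the branches of $f^{-n}$ tend to zero uniformly as $n\to\infty$.\label{sm:b}
\item Let $x_k\in J(f)$ and $r_k>0$ be bounded sequences, and let $V_k$ be a component of
$f^{-n_k}(B(x_k,r_k))$. Suppose that the component $V_k'\supset V_k$ of
$f^{-n_k}(B(x_k,2r_k))$ is mapped properly, with degree bounded independently of $k$. If
$n_k\to\infty$ or $r_k\to0$, then $\sdiam V_k\to0$.\label{sm:c}
\end{enumerate}
\end{lem}
\begin{proof}
If~\ref{sm:a} failed, a Hausdorff limit would give a non-degenerate continuum in a
countable set $f^{-n}(x)\cup\{\infty\}$.

The branches of $f^{-n}$ on a disc $D\subset W$ take values in $W$, and so form a normal
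family. If~\ref{sm:b} fails, then on some such disc a sequence of branches of $f^{-n_k}$,
with $n_k\to\infty$, has a univalent limit $\varphi$. Then $f^{n_k}\to\varphi^{-1}$ on
$\varphi(D)$. As $J(f)=\partial I(f)$, the set $\varphi(D)$ lies in a Fatou component.
This component has a non-constant limit function, so it is eventually mapped to a Siegel
disc, and hence $D$ meets a Siegel disc. The boundary of a Siegel disc lies in $P$, so
this disc contains $W$. That is impossible, since $J(f)$ is unbounded.

In~\ref{sm:c} we may assume that $n_k\to\infty$, by~\ref{sm:a} and passing to
subsequences. By the maximum principle $V_k'$ is simply connected. Let
$\varphi_k\colon\DD\to V'_k$ be conformal, with $\varphi_k(0)\in V_k$ a preimage of $x_k$.
The bound on the degree gives $s<1$ with $V_k\subset\varphi_k(B(0,s))$ for all $k$; see
\cite[Lemma~2.2]{RvS}. Each escaping point lies in only finitely many $V_k'$. In
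particular, $(\varphi_k)$ is normal. If it had a non-constant limit $\varphi$, then a
neighbourhood of $\varphi(0)\in J(f)$ would lie in infinitely many $V_k'$, although it
contains escaping points. So all limits are constant.
\end{proof}

\section{Quasi-asymptotic values}\label{S.qa}
We begin with one sufficient condition for negligibility, and one for its failure.

\begin{lem}[Negligible sequences]\label{lem:negligible}\mbox{}
\begin{enumerate}[(a)]
\item For all $M,\varepsilon>0$ there is $R$ such that, if $\alpha\subset\{|z|>R\}$ and
$|\alpha|_W\leq M$, then all lifts of $\alpha$ have spherical diameter less than
$\varepsilon$.\label{neg:a}
\item Every unbounded domain contains a sequence of curves that tends to infinity and is
not negligible.\label{neg:b}
\end{enumerate}
\end{lem}
\begin{proof}
The conclusion of~\ref{neg:a} is clear for $\alpha$ itself. The hyperbolic metric is
complete, so curves of length at most $M$ that start on $\alpha$ tend to infinity
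uniformly as $R\to\infty$. So do their lifts of order one, whose lengths therefore tend
to zero by Lemma~\ref{lem:metric}\ref{met:c}. Thus the lifts of $\alpha$ of order one have
small width, and~\eqref{eq:width} applies.

For~\ref{neg:b}, fix a disc $B(0,r_0)$ that meets $J(f)$. By the blowing-up property of
the Julia set, for each large $r$ there is $n$ such that $f^n(B(0,r_0))$ contains the
circle $\{|z|=r\}$. Let $r'>r$ exceed the maximum of $|f^n|$ on $\overline{B(0,2r_0)}$.
The given domain contains a curve in $\{r\leq|z|\leq r'\}\subset W$ that joins the two
boundary circles. This curve has a lift of order $n$ that starts in $B(0,r_0)$, and this
lift ends outside $B(0,2r_0)$. Now let $r\to\infty$.
\end{proof}

\begin{lem}[Preimages near an isolated singular value]\label{lem:isolated}
Suppose that $B(v,3r)\cap S(f)\subset\{v\}$, and that every component of
$f^{-1}(B(v,3r))$ contains a preimage of $v$. (The second assumption follows from the
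first if $v$ is not an asymptotic value.) Then each component $V$ of $f^{-1}(B(v,2r))$ is
bounded, and there is a conformal isomorphism $\varphi\colon\DD\to V$ with
\[ f(\varphi(\zeta))=v+2r\zeta^d,\qquad d=\deg(f,\varphi(0)). \]
Moreover, every compact set meets only finitely many of these components.
\end{lem}
\begin{proof}
A component $\tilde V$ of $f^{-1}(B(v,3r))$ is simply connected, and
$\tilde V\setminus f^{-1}(v)$ covers the punctured disc. If this covering is universal,
then $\tilde V$ contains no preimage of $v$, and $v$ is an asymptotic value. Otherwise
$f|_{\tilde V}$ is conformally equivalent to a power map, which gives the description of
$V$. Finally, the intersection of $f^{-1}(\overline{B(v,2r)})$ with a compact set is
covered by finitely many of the pairwise disjoint open sets $\tilde V$.
\end{proof}

We call $\varphi(0)$ the \emph{centre} of $V$.

\begin{proof}[Proof of Theorem~\ref{thm:detect}\ref{det:a} and~\ref{det:b}]
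Asymptotic values are quasi-asymptotic by Lemma~\ref{lem:negligible}\ref{neg:b}. Now let
$v$ be as in~\ref{det:b}, or let $v\notin S(f)$ and $\kappa=0$. We show that $v$ is not
quasi-asymptotic, which proves both remaining statements.

Choose $r$ so that Lemma~\ref{lem:isolated} applies, and let
$\alpha_k\subset f^{-1}(B(v,r))$ tend to infinity. The components $V_k\supset\alpha_k$ of
$f^{-1}(B(v,2r))$ then also tend to infinity, so $V_k\subset W\setminus\{0\}$ for large
$k$. Let $c_k$ be the centre of $V_k$, and $d_k:=\deg(f,c_k)$. In the coordinate $\zeta$,
the curve $\alpha_k$ lies in $\{|\zeta|<2^{-1/d_k}\}$. Hence each of its points is joined
to $c_k$ by a geodesic of $V_k$ of length at most $\log(4d_k)$. By~\eqref{eq:standard},
this geodesic has cylindrical length at most $2\kappa\log|c_k|+O(1)$, and so
\[ \log|z|\geq(1-2\kappa)\log|c_k|-O(1) \]
along it. By Lemma~\ref{lem:metric}\ref{met:b}, its length in $W$ is bounded. As $V_k$ is
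simply connected, $|\alpha_k|_W$ is bounded, and $(\alpha_k)$ is negligible by
Lemma~\ref{lem:negligible}\ref{neg:a}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detect}\ref{det:c}]
Choose $K$ with $P\cup\{f(0)\}\subset B(0,K)$, and put $G:=\{|w|>K\}$. Each component of
$f^{-1}(G)$ omits $0$, is simply connected and covers $G$; see \cite{EL}. So,
by~\eqref{eq:standard}, the lifts of order one of a curve $\gamma\subset G$ have
cylindrical length at most $2\ell_G(\gamma)$. We draw three conclusions.

First, any large $w$ is joined to $2K$ by a curve of length $\log\log|w|+O(1)$ in $G$, and
so has a preimage of modulus $O((\log|w|)^2)$. As $f$ has finite order, there is thus
$p\geq3$ such that, for large $w$, some preimage of $w$ has modulus at most
$(\log|w|)^p$, and all have modulus at least $(\log|w|)^{1/p}$. Write $x_m:=\exp^m(x)$. It
follows that there is $j_0$ such that, for all $x>0$ and $m>j_0$, we have
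$x_{m-1}^{1/(2p)}>eK$ and
\begin{align}
|w|\geq x_m^{1/(2p)}&\implies |z|\geq x_{m-1}^{1/(2p)}\ \text{ for all }z\in f^{-1}(w),
\label{eq:lower}\\
x_m^{1/(2p)}\leq|w|\leq x_m^{2p}&\implies |z|\leq x_{m-1}^{2p}\ \text{ for some }z\in f^{-1}(w).
\label{eq:upper}
\end{align}

Second, let $\tau\colon[2K,\infty)\to\CC$ be continuous with $f(\tau(t))=t$. Then
$\tau(t)\to\infty$, and for a continuous branch of the argument
\begin{equation}\label{eq:slope}
|\arg\tau(t)|\leq2\log\log t+O(1)\leq2p\log|\tau(t)|+O(1)\quad\text{as }t\to\infty.
\end{equation}
(This is the bounded slope property of \cite{RRRS}.)

Third, let $d(\beta)$ be the Euclidean diameter of a continuous logarithm of a curve
$\beta$. If $\beta\subset\{|w|\geq eK\}$, then $\log\beta$ has hyperbolic diameter at most
$2\log(1+d(\beta))$ in the half-plane $\{\re\zeta>\log K\}$. Hence
\begin{equation}\label{eq:logd}
d(\beta')\leq4\log(1+d(\beta))\quad\text{for each lift $\beta'$ of $\beta$ of order one.}
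\end{equation}

Now let $0<x<y$, and fix $j\geq j_0$ so large that $x_j^{2p}<y_j^{1/(2p)}$. A curve that
joins the boundary circles of $A_m(x,y)$, where $m>j$, has a subcurve that does so within
$A_m(x,y)$. Lift this subcurve $m-j$ times, each time choosing the preimage of the inner
endpoint according to~\eqref{eq:upper}. By~\eqref{eq:lower}, for both $x$ and $y$, this
is possible, and the result joins $\{|z|\leq x_j^{2p}\}$ to $\{|z|\geq y_j^{1/(2p)}\}$. So
a sequence of such subcurves with $m\to\infty$ is not negligible. This proves the ``if''
part.

Conversely, suppose that $v$ has a neighbourhood $U$ for which no $x$ and $y$ as in the
statement exist. We may take $U$ to be bounded. Let $\alpha_k\subset f^{-1}(U)$ tend to
infinity. Since this sequence is arbitrary, it is enough to find a negligible
subsequence. Write $\min_{\alpha_k}|z|=\exp^{m_k}(\xi_k)$ with $\xi_k\in[1,e)$. Then
$m_k\to\infty$, and we may assume that $\xi_k\to\xi$.

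Let $j\geq j_0$ be large, and choose $0<x<\xi<y$ so close together that
$y_{j-1}\leq2x_{j-1}$. For large $k$, the curve $\alpha_k$ does not join the boundary
circles of $A_{m_k}((\xi+y)/2,y)$, and hence lies in $A_{m_k}(x,y)$. It is also disjoint
from a fixed tail of $\tau$. So $\log\alpha_k$ lies in the strip
$\{x_{m_k-1}\leq\re\zeta\leq y_{m_k-1}\}$, and avoids all $2\pi i\mathbb Z$-translates of an
arc of $\log\tau$ that crosses this strip. By~\eqref{eq:slope},
$d(\alpha_k)\leq My_{m_k-1}$, where $M\geq5$ depends only on $f$. If $j$ is large enough,
then \eqref{eq:lower} and~\eqref{eq:logd} show, by downward induction on $i$, that each
lift $\beta$ of $\alpha_k$ of order $m_k-i$ satisfies
\[ \min_\beta\log|z|\geq\frac{x_{i-1}}{2p}\quad\text{and}\quad d(\beta)\leq My_{i-1},
\qquad j\leq i\leq m_k. \]
Take $i=j$, and replace subcurves of $\log\beta$ by straight segments. By
Lemma~\ref{lem:metric}\ref{met:b}, we find that $|\beta|_W=O(y_{j-1}/x_{j-1})$, which is
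bounded independently of $j$. Moreover, all lifts of order at most $m_k-j$ lie in
$\{\log|z|\geq\exp^{j-1}(0)/(2p)\}$. Given $\varepsilon>0$,
Lemma~\ref{lem:negligible}\ref{neg:a} therefore allows us to choose $j$ such that, for
large $k$, all lifts of $\alpha_k$ have spherical diameter less than $\varepsilon$.
\end{proof}

The absence of quasi-asymptotic values will be used in the following form.

\begin{lem}[Returns from infinity]\label{lem:return}
Suppose that $P\subset B(0,R)$ and that $v$ is not quasi-asymptotic. Then $v$ has an open
neighbourhood $U$ with the following property. If $n_k\to\infty$, and $\beta_k$ are curves
with $f^{n_k}(\beta_k)\subset f^{-1}(U)\setminus\overline{B(0,R)}$, then
$\sdiam\beta_k\to0$.
\end{lem}
\begin{proof}
Choose $r$ so small that all sequences of curves tending to infinity in
$f^{-1}(B(v,2r))$ are negligible, and that $f(q)\notin B(v,2r)$ for some $q\in B(0,R)$.
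Set $U:=B(v,r)$. Each component $V$ of $f^{-1}(B(v,2r))$ is simply connected, and is
bounded by Lemma~\ref{lem:negligible}\ref{neg:b}. So the sets $V\cap f^{-1}(\overline U)$
are compact. As in Lemma~\ref{lem:isolated}, only finitely many of them meet any given
compact set.

Put $\alpha_k:=f^{n_k}\circ\beta_k$. Passing to subsequences, we may assume either that
$\alpha_k$ tends to infinity, in which case we are done, or that all $\alpha_k$ lie in one
set $V\cap f^{-1}(\overline U)$. In the second case, a branch of $\arg(z-q)$ on $V$ is
bounded on this set. Since $\re(1-q/z)>0$ for $|z|>R$, the oscillation of $\arg z$ along
$\alpha_k$ is bounded independently of $k$. Hence all subcurves of the $\alpha_k$ are
homotopic, within a fixed annulus $\{R\leq|z|\leq R'\}\subset W$, to curves of uniformly
bounded length. Now apply Lemma~\ref{lem:small}\ref{sm:b}.
\end{proof}

\section{Expansivity}\label{S.expansive}
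In this section and the next, $f$ is admissible. The basin of each attracting or parabolic
cycle meets the compact set $S(f)\cap F(f)$, so there are only finitely many such cycles.
Let $Z$ be the closure of the forward orbit of $S(f)\cap F(f)$. It consists of this orbit
together with these cycles. Thus
\begin{equation}\label{eq:Z}
P=Z\cup P_J\qquad\text{and}\qquad Z\cap J(f)=\Par(f).
\end{equation}

\begin{defn}[Expansive functions]\label{defn:expansive}
An admissible function $f$ is \emph{expansive} if there is $\delta>0$ with the following
property. If $E\subset\CC\setminus\Bas(f)$ is a continuum, and each $f^n(E)$, $n\geq0$,
lies in a disc of radius $\delta$ centred on $P_J$, then $E$ is a single point.
\end{defn}

Fix $R_0$ with $P\subset B(0,R_0-1)$. A \emph{chain} is a sequence $U_0,\dots,U_N$ of
domains, each meeting $B(0,R_0)$, such that $U_{j+1}$ is a component of $f^{-1}(U_j)$. We
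call $x\in P_J$ \emph{good} if there is a disc $U_0$ centred at $x$ such that
$\sdiam U_N\to0$ as $N\to\infty$, uniformly over all chains that begin with $U_0$.

\begin{lem}\label{lem:good}
Let $Q$ be a finite forward invariant set whose cycles are all repelling or parabolic. If
every point of $P_J\setminus Q$ is good, then $f$ is expansive.
\end{lem}
\begin{proof}
By the local theory of repelling and parabolic points, there is $\eta\in(0,1)$ such that
any orbit that stays within distance $2\eta$ of $Q$ either lands on $Q$ or lies in
$\Bas(f)$. Cover the compact set $\{x\in P_J\colon\dist(x,Q)\geq\eta\}$ by finitely many
discs as in the definition of good points. Choose $\delta<\eta$ such that every disc of
radius $\delta$ centred on this set lies in one of them.

Let $E$ be as in Definition~\ref{defn:expansive}. If one of our discs contains $f^n(E)$
for infinitely many $n$, then $E$ lies in the last element of arbitrarily long chains that
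begin with this disc. So $E$ is a point. Otherwise $f^n(E)$ is within distance $2\eta$ of
$Q$ for all large $n$. Then $E$ lies in the countable set $\bigcup_nf^{-n}(Q)$, and again
it is a point.
\end{proof}

\begin{prop}[Non-recurrent functions]\label{prop:nonrec}
A non-recurrent function is expansive.
\end{prop}
\begin{proof}
We use the following case of \cite[Theorem~2.7 and Lemma~2.8]{RvS}. Suppose that $P$ is
bounded and meets no wandering domain, and that $x\in J(f)\setminus\Par(f)$. Suppose also
that all singular values whose orbits come sufficiently close to $x$ lie in $J(f)$, and
that $J(f)$ contains no recurrent critical point. Then there are $r,\Delta>0$ such that,
for every chain beginning with $U_0=B(x,2r)$, the map $f^N\colon U_N\to U_0$ is proper of
degree at most $\Delta$.

By~\eqref{eq:Z}, this applies to each $x\in P_J\setminus\Par(f)$. Every chain beginning
with $B(x,r)$ is contained, term by term, in one beginning with $B(x,2r)$. So $x$ is good
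by Lemma~\ref{lem:small}\ref{sm:c}, and Lemma~\ref{lem:good} applies with $Q=\Par(f)$.
\end{proof}

\begin{prop}[Summable functions]\label{prop:summable}
A summable function is expansive.
\end{prop}
\begin{proof}
The argument is modelled on the proof of backward contraction in \cite{RL}. Let $S'$ be the
set of singular values in $J(f)$ that have infinite orbits. Let $Q$ consist of $\Par(f)$
and the orbits of the other singular values in $J(f)$. The cycles in $Q$ are repelling or
parabolic, since a finite summable orbit ends in a repelling cycle. By
Lemma~\ref{lem:good}, it suffices to show that every $x\in P_J\setminus Q$ is good. If
$S'=\emptyset$, there are no such points; so let $s:=\#S'\geq1$.

The set $Z':=Z\cup Q$ is compact and forward invariant, contains $S(f)\setminus S'$, and
meets $J(f)$ in $Q$. Put
\[ b_n:=\min_{v\in S'}\min\bigl(|(f^n)'(v)|,|(f^{n+1})'(v)|\bigr). \]
As $\sum1/b_n<\infty$, there are $\eta_n>0$ with $\sum_{n\geq0}\eta_n\leq1$ and
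$\eta_nb_n\to\infty$.

\begin{claim}
Let $U_0,\dots,U_N$ be a chain with $U_0=B(x,r)$, where $B(x,3r)\cap Z'=\emptyset$. Then at
least one of the following holds.
\begin{enumerate}[(i)]
\item Some branch of $f^{-N}$, defined on $B(x,2r)$, maps $U_0$ onto $U_N$.\label{alt:i}
\item There are $n<N$ and $v\in S'$ such that $f^n(v)\in B(x,3r)$ and\label{alt:ii}
\[ U_n\subset B\Bigl(v,\frac{162\,r}{\eta_n|(f^n)'(v)|}\Bigr). \]
\end{enumerate}
\end{claim}
\begin{subproof}
Set $r_n:=r(2+\sum_{i\geq n}\eta_i)\in(2r,3r]$. Let $n\leq N$ be maximal such that some
branch $\varphi$ of $f^{-n}$ on $B(x,r_n)$ maps $U_0$ onto $U_n$. If $n=N$,
then~\ref{alt:i} holds. Otherwise, by maximality, the simply connected domain
$\varphi(B(x,r_{n+1}))$ contains a singular value $v$. Since $f^n(v)\in B(x,3r)$, we have
$v\in S'$.

Write $\Phi(\zeta):=\varphi(x+r_n\zeta)$ and $v=\Phi(\zeta_0)$. Then
$1-|\zeta_0|\geq\eta_n/3$ and $|\Phi'(\zeta_0)|\leq3r/|(f^n)'(v)|$. The classical distortion
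theorems \cite[Theorems~2.5--2.7]{D} give
\[ |\Phi'(0)|\leq\frac{8|\Phi'(\zeta_0)|}{1-|\zeta_0|},\qquad
|\Phi(\zeta_0)-\Phi(0)|\leq\frac{2|\Phi'(\zeta_0)|}{1-|\zeta_0|}, \]
and $|\Phi(\zeta)-\Phi(0)|<2|\Phi'(0)|$ for $|\zeta|<1/2$. As $U_n\subset\Phi(B(0,1/2))$,
we obtain~\ref{alt:ii}.
\end{subproof}

The set $\Sigma:=f^{-1}(S')\cap\overline{B(0,R_0)}$ is finite, lies in $J(f)$ and is
disjoint from $Z'$. Hence there are $t_*,C_1>0$ such that the following holds for
$t\leq t_*$ and $v\in S'$. Each component of $f^{-1}(B(v,t))$ that meets $B(0,R_0)$ lies
in a disc $B(c,r')$, where
\[ c\in\Sigma,\qquad f(c)=v,\qquad r'=C_1t^{1/\deg(f,c)},\qquad B(c,3r')\cap Z'=\emptyset. \]
On $B(c,3r')$ we have $|f-v|=O(t)$ and $r'|f'|=O(t)$.

Suppose that a chain $U_0,\dots,U_N$ satisfies $U_m\subset B(v,t)$, where $m<N$, $v\in S'$
and $t\leq t_*$. Then $U_{m+1},\dots,U_N$ is contained, term by term, in a chain beginning
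with such a disc $B(c,r')$. Apply the claim to this chain. If~\ref{alt:i} holds, we
\emph{stop}. Otherwise we obtain $n\geq0$ and $v'\in S'$, with $m':=m+n+1<N$, such that
\begin{equation}\label{eq:step}
|f^{n+1}(v')-v|\leq C_2t\quad\text{and}\quad U_{m'}\subset B(v',\mu_nt),
\qquad\text{where }\mu_n:=\frac{C_2}{\eta_nb_n}.
\end{equation}
Here $C_2\geq162$ is a constant, and we have used that
\[ \frac{r'}{|(f^n)'(v')|}=\frac{r'|f'(f^n(v'))|}{|(f^{n+1})'(v')|}=O(t/b_n). \]
We call the passage from $(m,v,t)$ to $(m',v',\mu_nt)$ a \emph{step}, with \emph{factor}
$\mu_n$.

Note that $\mu_n\to0$. Put $\mu:=\max(1,\sup_n\mu_n)$, and choose $n_0$ such that
$\mu_n\leq1/(2\mu^s)$ for $n\geq n_0$. After reducing $t_*$, the first part
of~\eqref{eq:step} forces $f^{n+1}(v')=v$ whenever $n<n_0$. This cannot happen in $s$
consecutive steps, as no point of $S'$ is periodic. So any $s$ consecutive factors have
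product at most $1/2$, and
\begin{equation}\label{eq:product}
\text{any $l$ consecutive factors have product at most }\mu^s2^{-\lfloor l/s\rfloor}.
\end{equation}

Now let $x\in P_J\setminus Q$. Choose $r$ with $B(x,3r)\cap Z'=\emptyset$ and
$\mu^{s+1}r\leq t_*$, and consider a sequence of chains beginning with $B(x,r)$, with
$N\to\infty$. For those that satisfy~\ref{alt:i}, $\sdiam U_N\to0$ by
Lemma~\ref{lem:small}\ref{sm:c}. For each of the others, the claim gives $m_0<N$ and
$v_0\in S'$ with $U_{m_0}\subset B(v_0,t_0)$, where $t_0:=\mu_{m_0}r$. Take steps from
$(m_0,v_0,t_0)$ until we stop, obtaining triples $(m_i,v_i,t_i)$, $0\leq i\leq q$. This is
legitimate, because~\eqref{eq:product} shows inductively that $t_i\leq t_*$. At the end,
$U_N$ lies in the image of a disc $B(c,r')$ under a branch of $f^{-(N-m_q-1)}$ defined on
$B(c,2r')$, where $c\in\Sigma$ and $r'=C_1t_q^{1/\deg(f,c)}$.

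Passing to subsequences, we may assume that one of the three quantities
\[ N-m_q,\qquad q,\qquad \max(m_0,m_1-m_0,\dots,m_q-m_{q-1}) \]
tends to infinity. In the last two cases $t_q\to0$, by~\eqref{eq:product} and because
$\mu_n\to0$. So in all cases Lemma~\ref{lem:small}\ref{sm:c} gives $\sdiam U_N\to0$, and
$x$ is good.
\end{proof}

\section{Shrinking}\label{S.shrinking}
We now combine the information near $P$ with the information near infinity.

\begin{thm}[Expansivity implies shrinking]\label{thm:shrinking}
If $f$ is expansive and $J(f)$ contains no quasi-asymptotic value, then $f$ is shrinking.
\end{thm}
\begin{proof}
We first define $X$. Using closed neighbourhoods of the attracting cycles and closed
attracting petals, we find a forward invariant compact set $X_0$ whose interior is entered
by every orbit in $\Bas(f)$. As $f$ is open, $\inter X_0$ is also forward invariant. Let
$X_1\subset\Bas(f)$ be a compact neighbourhood of $S(f)\cap F(f)$. Then
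$f^n(X_1)\subset X_0$ for large $n$, so
\[ X:=(\CC\setminus W)\cup X_0\cup\bigcup_{n\geq0}f^n(X_1) \]
is compact and forward invariant. Its interior contains $P\setminus P_J$, by~\eqref{eq:Z}.
By Theorem~\ref{thm:detect}\ref{det:a}, it therefore contains all quasi-asymptotic values.

Let $\delta$ be as in Definition~\ref{defn:expansive}. By compactness, there is
$\eta\in(0,\delta)$ such that
\begin{equation}\label{eq:eta}
z\notin\inter X\ \text{ and }\ \dist(z,P)<\eta\quad\implies\quad\dist(z,P_J)<\delta/2.
\end{equation}
Let $R$ be any number so large that $B(0,R)$ contains both $P$ and the image of the
$\eta$-neighbourhood of $P$. Cover the compact set $\overline{B(0,R)}\setminus\inter X$ by
finitely many open sets as in Lemma~\ref{lem:return}. Choose $\sigma>0$ such that any set
of spherical diameter at most $\sigma$ that meets this compact set lies in one of these
open sets, and has Euclidean diameter less than $\eta/2$.

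Call a curve $\alpha$ \emph{$n$-small} if $f^n(\alpha)\subset B(0,R)\setminus X$ and
$\sdiam f^j(\alpha)\leq\sigma$ for $0\leq j\leq n$. These curves $f^j(\alpha)$ are then all
disjoint from $X$.

\begin{claim}
The spherical diameters of $n$-small curves tend to zero uniformly as $n\to\infty$.
\end{claim}
\begin{subproof}
Suppose not. Passing to subcurves and to a subsequence, we find $n_k$-small curves
$\alpha_k$, with $n_k\to\infty$, that converge in the Hausdorff metric to a non-degenerate
continuum $E\subset\CC$. The continua $E_j:=f^j(E)$ are non-degenerate, are disjoint from
$\inter X$ and have spherical diameter at most $\sigma$. In particular, they are disjoint
from $\Bas(f)$. Consider the compact set
\[ Y:=\{z\in W\colon|z|\leq R,\ \dist(z,P)\geq\eta\}. \]
There are three cases.

\emph{Case 1: there is $j_0$ such that $E_j\cap\overline{B(0,R)}=\emptyset$ for all
$j\geq j_0$.} For large $k$, let $l_k\leq n_k$ be the first time after $j_0$ at which the
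iterate of $\alpha_k$ meets $\overline{B(0,R)}$. Then $l_k\to\infty$. Along a subsequence,
the curves $f^{l_k}(\alpha_k)$ lie in a single set $U$ of our cover, and so
$f^{l_k-1}(\alpha_k)\subset f^{-1}(U)\setminus\overline{B(0,R)}$. By
Lemma~\ref{lem:return}, $\sdiam\alpha_k\to0$ along this subsequence, a contradiction.

\emph{Case 2: infinitely many $E_j$ meet $Y$.} Each of these lies in a disc $B(y,\eta/2)$
with $y\in Y$, so $E$ lies in the image of this disc under a branch of $f^{-j}$. The closed
$\eta/2$-neighbourhood of $Y$ is a compact subset of $W$. By
Lemma~\ref{lem:small}\ref{sm:b}, $E$ is a point, a contradiction.

\emph{Case 3: neither of the above holds.} Then there is $j_0$ such that $E_{j_0}$ contains
a point $z$ with $|z|\leq R$, and $E_j\cap Y=\emptyset$ for $j\geq j_0$. The bounded
components of $\CC\setminus P$ lie in $\inter X$, so $\dist(z,P)<\eta$. Hence $|f(z)|<R$,
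and inductively the whole orbit of $z$ stays in $\overline{B(0,R)}$ and within distance
$\eta$ of $P$. By~\eqref{eq:eta} and the choice of $\sigma$, each $E_j$ with $j\geq j_0$
lies in a disc of radius $\delta$ centred on $P_J$. This contradicts expansivity.
\end{subproof}

It remains to remove the assumption that the intermediate iterates are small. We use a
device from the theory of expansive homeomorphisms; compare \cite{Ma,K}. Let $z\in\CC$,
and take $R>|z|$ above. By the claim, there is $N\geq1$ such that $n$-small curves have
spherical diameter less than $\sigma$ when $n\geq N$. By Lemma~\ref{lem:small}\ref{sm:a},
there is a disc $U\subset B(0,R)$ around $z$ such that all curves in $f^{-i}(U)$, for
$0\leq i<N$, have spherical diameter less than $\sigma$.

Let $\alpha$ be a curve with $f^n(\alpha)\subset U\setminus X$. If $\alpha$ is not
$n$-small, then by continuity it has a subcurve $\alpha'$ with
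\[ \max_{0\leq j\leq n}\sdiam f^j(\alpha')=\sigma. \]
Let $j$ attain this maximum. Then $f^j(\alpha')$ is an $(n-j)$-small curve in
$f^{-(n-j)}(U)$, of spherical diameter $\sigma$. This contradicts the choice of $N$ if
$n-j\geq N$, and the choice of $U$ otherwise. So $\alpha$ is $n$-small,
and~\eqref{eq:shrinking} follows from the claim.
\end{proof}

\section{Docility}\label{S.docility}
From now on, $f$ is no longer assumed to be admissible.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $X$ be as in~\eqref{eq:shrinking}, and choose $K$ in Section~\ref{S.docile} so large
that $X\subset B(0,K)$. For $z\in J(g)$ and $k\geq0$, let $\gamma^k(z)$ be the curve
$\theta^t(z)$, $k\leq t\leq k+1$. By~\eqref{eq:theta}, it is a lift of order $k$ of the
segment $\gamma^0(w)$ from $w$ to $\lambda w$, where $w=g^k(z)$. This segment lies in
$\{|\zeta|>K\}$, and so $\gamma^k(z)\subset W\setminus X$.

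By Lemma~\ref{lem:metric}\ref{met:b}, $\ell_W(\gamma^0(w))$ is bounded and tends to zero as
$w\to\infty$. So there is $A$ with $\ell_W(\gamma^k(z))\leq A$ for all $k$ and $z$. Let
$\varepsilon_m$ be the supremum of the spherical lengths of the curves $\gamma^k(z)$ with
$k\geq m$ and $z\in J(g)$. Then $\varepsilon_m\to0$; this follows from
Lemma~\ref{lem:metric} when $|w|$ is large, and from Lemma~\ref{lem:small}\ref{sm:b} when
$w$ is in a bounded set.

Choose $R$ such that $\|Df\|_W\geq2$ on $f^{-1}(W)\setminus\overline{B(0,R)}$, and cover
$\overline{B(0,R)}$ by finitely many open sets that satisfy~\eqref{eq:shrinking}. Let
$\varepsilon>0$ be so small that every set of spherical diameter at most $\varepsilon$ that
meets $\overline{B(0,R)}$ lies in one of them. Then there is $N\geq1$ with the following
property.
\begin{itemize}
\item[$(*)$] If a curve in $\CC\setminus X$ meets $\overline{B(0,R)}$ and has spherical
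diameter at most $\varepsilon$, then its lifts of order at least $N$ have spherical
diameter at most $\varepsilon/2$.
\end{itemize}
Having fixed $N$, we use dominated convergence to choose $m$ such that
\begin{equation}\label{eq:m}
\sum_{i\geq0}\min(\varepsilon_m,\,C_0A\,2^{N-i})\leq\varepsilon/2.
\end{equation}
Let $\Gamma_n(z)$ be the curve $\theta^t(z)$, $m\leq t\leq m+n$.

\begin{claim}
$\sdiam\Gamma_n(z)\leq\varepsilon$ for all $n\geq0$ and all $z\in J(g)$.
\end{claim}
\begin{subproof}
We use induction on $n$, the case $n=0$ being trivial. Let $j$ be the least integer with
$N\leq j<n$ such that $\Gamma_{n-j}(g^j(z))$ meets $\overline{B(0,R)}$. If there is none,
put $j:=n$.

Suppose that $N\leq l<i<j$. Then
\[ f^l(\gamma^{m+i}(z))=\gamma^{m+i-l}(g^l(z))\subset\Gamma_{n-l}(g^l(z)), \]
and this set lies outside $\overline{B(0,R)}$ by the choice of $j$. So at each of these
times $l$, applying $f$ at least doubles the hyperbolic length. It follows that
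$\ell_W(\gamma^{m+i}(z))\leq A\,2^{N-i}$ for $0\leq i<j$; this is trivial for $i\leq N$.
By~\eqref{eq:m}, the curve $\Gamma_j(z)$ has spherical length at most $\varepsilon/2$.

If $j<n$, then the rest of $\Gamma_n(z)$ is a lift of order $j\geq N$ of
$\Gamma_{n-j}(g^j(z))$. By the inductive hypothesis and $(*)$, it has spherical diameter at
most $\varepsilon/2$.
\end{subproof}

As $\varepsilon$ was arbitrarily small, $(\theta^n)$ is uniformly Cauchy on $J(g)$ in the
spherical metric. By Proposition~\ref{prop:ARS}\ref{ARS:b}, $f$ is docile.
\end{proof}

The converse direction needs no hypothesis on the singular orbits other than boundedness.

\begin{prop}[An obstruction to docility]\label{prop:necessary}
If $f$ is docile and $v\in J(f)$ is an isolated point of $S(f)$, then $v$ is not
quasi-asymptotic.
\end{prop}
\begin{proof}
Let $\theta$ be the extension from Proposition~\ref{prop:ARS}\ref{ARS:c}. We first show that
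\begin{equation}\label{eq:fibres}
f^{-n}(\theta(z))=\theta(g^{-n}(z)),\quad\text{for $z\in J(g)$ and $n\geq1$.}
\end{equation}
It is enough to treat $n=1$, and the inclusion $\supset$ is clear. Let $f(w)=\theta(z)$,
and take $z_i\in I(g)$ with $z_i\to z$. As $f$ is open, there are $w_i\to w$ with
$f(w_i)=\theta(z_i)$. Since $\theta\colon I(g)\to I(f)$ is a bijective conjugacy,
$w_i=\theta(z_i')$ with $g(z_i')=z_i$. A limit point $z'$ of $(z_i')$ satisfies
$\theta(z')=w$. So $z'$ is finite and $g(z')=z$, which proves~\eqref{eq:fibres}.

Choose $r$ with $B(v,3r)\cap S(f)=\{v\}$. Let $E\subset J(g)$ be a component of the compact
set $\theta^{-1}(\overline{B(v,r)})$ that contains a preimage of $v$. By the boundary
bumping theorem, applied in the continuum $J(g)\cup\{\infty\}$, the continuum $\theta(E)$
joins $v$ to $\partial B(v,r)$.

\begin{claim}
There are $\delta_n\to0$ such that each point of $f^{-n}(\theta(E))$ lies in a continuum of
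spherical diameter at most $\delta_n$ that $f^n$ maps onto $\theta(E)$.
\end{claim}
\begin{subproof}
The set $E$ lies in a component of $g^{-1}(\{|w|>L\})$. This component is simply connected
and contained in $\{|z|>L\}$, so all branches $\chi$ of $g^{-n}$ are defined on it. By
Lemma~\ref{lem:small}\ref{sm:b}, applied to $g$, we have $\sdiam\chi(E)\to0$ uniformly as
$n\to\infty$. By uniform continuity, the same holds for the continua $\theta(\chi(E))$.
These cover $f^{-n}(\theta(E))$, by~\eqref{eq:fibres}.
\end{subproof}

Every component of $f^{-1}(B(v,3r))$ contains preimages of all points of
$\theta(E)\setminus\{v\}$. By the claim with $n=1$, it also contains a preimage of $v$. So
Lemma~\ref{lem:isolated} applies.

Let $\alpha_k\subset f^{-1}(B(v,r))$ tend to infinity, and let $\beta_k$ be a lift of
$\alpha_k$ of order $n_k$. We must show that $\sdiam\beta_k\to0$. Along any subsequence on
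which $n_k$ is bounded, $\beta_k$ tends to infinity; so we may assume that $n_k\to\infty$.
Let $V_k\supset\alpha_k$ be the component of $f^{-1}(B(v,2r))$, with centre $c_k$. The
domains $V_k$ tend to infinity. So, for large $k$, we have $V_k\subset W$ and
$\beta_k=\psi_k\circ\alpha_k$, where $\psi_k$ is a branch of $f^{-n_k}$ on $V_k$. Moreover,
$\sup_{V_k}\rho_W/\rho_{V_k}\to0$ by~\eqref{eq:standard} and
Lemma~\ref{lem:metric}\ref{met:b}.

Let $w\in\alpha_k\setminus\{c_k\}$. The circle around $v$ through $f(w)$ meets $\theta(E)$,
and has hyperbolic length at most $2\pi/\log2$ in $B(v,2r)\setminus\{v\}$. Lifting an arc of
it, we join $w$ to a point $w'\in f^{-1}(\theta(E))$ by a curve of length at most
$2\pi/\log2$ in $V_k$. The length of this curve in $W$ tends to zero uniformly, and hence so
does the spherical distance from $\psi_k(w)$ to $\psi_k(w')$.

By the claim, $\psi_k(w')$ lies in a continuum of spherical diameter at most
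$\delta_{n_k+1}$ that $f^{n_k+1}$ maps onto $\theta(E)$. This continuum is contained in
$\psi_k(V_k)$, which is a component of $f^{-(n_k+1)}(B(v,2r))$. It therefore contains
$\psi_k(c_k)$, the only preimage of $v$ in that component. So all points of $\beta_k$ are
uniformly close to $\psi_k(c_k)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:nonrec} and~\ref{prop:summable}, $f$ is expansive. If $J(f)$
contains no quasi-asymptotic value, then $f$ is docile by Theorems~\ref{thm:shrinking}
and~\ref{thm:criterion}. If $S(f)\cap J(f)$ is finite, then its points are isolated in
$S(f)$, because $S(f)\cap F(f)$ is compact. The converse then follows from
Theorem~\ref{thm:detect}\ref{det:a} and Proposition~\ref{prop:necessary}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
The singular values in $J(f)$ are again isolated. By Theorem~\ref{thm:detect}\ref{det:a}
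and~\ref{det:b}, $J(f)$ contains no quasi-asymptotic value, and Theorem~\ref{thm:main}
applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:siegel}]
Let $f(z)=e^{2\pi i\omega}\sin z$, and let $\Delta$ be its Siegel disc at $0$. By \cite{Z},
$\partial\Delta$ is a quasicircle in $\CC$ that contains both critical values. There are no
asymptotic values, so $P=\partial\Delta$, and all critical points are simple. In this
situation, \cite[Theorem~2.1]{YZZ} states the following. If
$V\subset\CC\setminus\overline\Delta$ is a bounded Jordan domain whose closure meets
$\partial\Delta$, then the spherical diameters of the components of $f^{-n}(V)$ tend to zero
uniformly.

Take $X:=\overline\Delta$. By the Schoenflies theorem, each point of $\partial\Delta$ has a
neighbourhood $U$ for which $U\setminus X$ is such a domain. At points outside $X$,
\eqref{eq:shrinking} follows from Lemma~\ref{lem:small}\ref{sm:b}, and in $\Delta$ it is
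trivial. So $f$ is shrinking, and hence docile.
\end{proof}

\section{Examples}\label{S.examples}
Our first example shows that the new dynamical hypotheses cover many more parameters, even
in the most familiar families.

\begin{example}
There is a set of $a\in(0,\pi)$ of positive Lebesgue measure for which $f_a(z):=a\sin z$ is
summable and docile, but not geometrically finite.
\end{example}
\begin{proof}
The singular values of $f_a$ are the critical values $\pm a$, whose orbits are bounded and
symmetric. The maps $f_a$ form a unimodal family on $[0,\pi]$. At $a=\pi$, the critical
value crosses transversally the preimage $\pi$ of the repelling fixed point $0$. By the
Benedicks--Carleson form of Jakobson's theorem \cite[Section~V.6]{dMvS}, $|(f_a^n)'(a)|$
grows exponentially for a set of $a<\pi$ of positive measure. For these parameters,
$\pm a\in J(f_a)$ and $f_a$ is summable. It is docile by Corollary~\ref{cor:degree}. The
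orbit of $a$ is finite for only countably many $a$.
\end{proof}

The other examples use the comb representation of real entire functions due to MacLane and
Vinberg. It was used in \cite{BFR} to construct hyperbolic functions with critical points of
high degree. Let $0=h_0<h_1<h_2<\cdots$ be integers, and put
\[ \Omega:=\HH\setminus\bigcup_{k\geq1}\{t+2\pi ih_k\colon t\leq0\}. \]
This domain is simply connected, and its boundary in the sphere is locally connected. The
arcs of the circles $\{|w|=2\pi h_k\}$ in the first quadrant determine a prime end. Let
$\varphi\colon\HH\to\Omega$ be the conformal isomorphism under which this prime end
corresponds to $\infty$, with boundary values $\varphi(1)=0$ and $\varphi(0)=2\pi ih_1$. Let
$x_k\in\RR$ correspond to the left end of the half-strip between the heights $2\pi h_k$ and
$2\pi h_{k+1}$. Then
\[ 1>x_0>0>x_1>x_2>\cdots\to-\infty. \]
The function $e^\varphi$ is continuous up to $\RR$, and real there. By reflection, it extends
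to an entire function $f$. The zeros of $f$ are the points $x_k$, with multiplicities
$d_k:=2(h_{k+1}-h_k)$.

\begin{lem}[Properties of the comb functions]\label{lem:comb}
The function $f$ has order at most one, and $h_{k+1}=O(|x_k|)$. It has no finite asymptotic
values, its critical points other than the $x_k$ are simple, and
$S(f)=P(f)=\{0,1\}\subset J(f)$. In particular, $f$ is geometrically finite.
\end{lem}
\begin{proof}
The positive harmonic function $\im\varphi$ is locally bounded near $\RR$. Its boundary
value at $x$ is $\pi n(x)$, where $n(x)$ counts the zeros to the right of $x$ with
multiplicity. The Herglotz representation shows that $\int n(x)/(1+x^2)\,dx<\infty$, and that
\[ \frac{f'(z)}{f(z)}=\varphi'(z)=b+\sum_{k\geq0}\frac{d_k}{z-x_k},\qquad
\text{where $b\geq0$ and }\sum_{k\geq0}\frac{d_k}{|x_k|}<\infty. \]
So $f(z)=e^{bz}\prod(1-z/x_k)^{d_k}$ has order at most one. Since $n$ is monotone, we also
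have $n(x)=O(|x|)$ as $x\to-\infty$, and hence $h_{k+1}=O(|x_k|)$.

Apart from the zeros, the critical points of $f$ correspond to the tips of the slits. They
are simple, with critical value $1$. Suppose that $f$ has a finite asymptotic value.
Reflecting and perturbing an asymptotic path, we obtain a path to infinity in $\HH$ along
which $f$ is bounded and $\re f$ converges. For each $M$, the set of $z\in\HH$ with
$\re\varphi(z)\leq M$ and $\im\varphi(z)\leq M$ is bounded. So $\im\varphi\to\infty$ along
the path. But $f>1$ where $\im\varphi=2\pi h_k$, and $f<0$ where $\im\varphi=2\pi h_k+\pi$.
This is a contradiction.

Finally, $f(0)=f(1)=1$ and $f'(1)\geq d_0/(1-x_0)>2$. So $1$ is a repelling fixed point.
\end{proof}

\begin{example}
If $h_k=\lfloor k^{3/2}\rfloor$, then $f$ is docile, although it does not have bounded
criticality on its Julia set.
\end{example}
\begin{proof}
We have $d_k\to\infty$ and $d_k=O(k^{1/2})=O(h_{k+1}^{1/3})=O(|x_k|^{1/3})$. So
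Corollary~\ref{cor:degree} applies.
\end{proof}

Together with Lemma~\ref{lem:comb}, our last example proves Theorem~\ref{thm:counter}.

\begin{example}
If $h_{k+1}\geq\exp^3(h_k)$ for all $k$, then $0$ is a quasi-asymptotic value of $f$, and $f$
is not docile.
\end{example}
\begin{proof}
Put $H_k:=2\pi h_k+\pi$ and $w_k:=-k+iH_k$. Join $1+i$ to $(1+i)H_k$ by a straight segment,
and continue horizontally to $w_k$. Along this path,
$\dist(w,\partial\Omega)\geq\max(1,\re w)$. Its hyperbolic length in $\Omega$ is therefore
$O(\log h_k+k)=O(\log h_k)$. Since $\rho_\HH(z)\geq1/|z|$, there is $C\geq1$ such that
$z_k:=\varphi^{-1}(w_k)$ satisfies $|z_k|\leq h_k^C$ for large $k$.

The horizontal ray that runs from $w_k$ to the left corresponds to a curve $\alpha_k$ from
$z_k$ to $x_k$, on which $|f|\leq e^{-k}$. Let $m_k$ be minimal with
$\exp^{m_k}(1)\geq h_k^C$. Then $m_k\to\infty$. By Lemma~\ref{lem:comb},
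$|x_k|\geq\mathrm{const}\cdot\exp^3(h_k)$, and so
\[ |z_k|\leq\exp^{m_k}(1)<\exp^{m_k}(e)\leq\exp^2(h_k^C)\leq|x_k|\quad\text{for large }k. \]
Thus a subcurve of $\alpha_k$ joins the boundary circles of $A_{m_k}(1,e)$. By
Theorem~\ref{thm:detect}\ref{det:c}, $0$ is quasi-asymptotic. As $0\in J(f)$,
Theorem~\ref{thm:main} shows that $f$ is not docile.
\end{proof}

\begin{thebibliography}{RRRS11}
\bibitem[ARS22]{ARS} M.~Alhamed, L.~Rempe and D.~Sixsmith, \emph{Geometrically finite
transcendental entire functions}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 485--527;
arXiv:2003.08884.

\bibitem[BR20]{BeniniRempe} A.~M.~Benini and L.~Rempe, \emph{A landing theorem for entire
functions with bounded post-singular sets}, Geom. Funct. Anal. \textbf{30} (2020), 1465--1530.

\bibitem[Ber93]{B} W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math.
Soc. \textbf{29} (1993), 151--188.

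\bibitem[BFR15]{BFR} W.~Bergweiler, N.~Fagella and L.~Rempe-Gillen, \emph{Hyperbolic entire
functions with bounded Fatou components}, Comment. Math. Helv. \textbf{90} (2015), 799--829.

\bibitem[BM02]{BM} W.~Bergweiler and S.~Morosawa, \emph{Semihyperbolic entire functions},
Nonlinearity \textbf{15} (2002), 1673--1684.

\bibitem[BR25]{BeRe} W.~Bergweiler and L.~Rempe, \emph{The escaping set in transcendental
dynamics}, arXiv:2507.11370.

\bibitem[CJY94]{CJY} L.~Carleson, P.~W.~Jones and J.-C.~Yoccoz, \emph{Julia and John}, Bol. Soc.
Brasil. Mat. \textbf{25} (1994), 1--30.

\bibitem[Dur83]{D} P.~L.~Duren, \emph{Univalent functions}, Springer, 1983.

\bibitem[EL92]{EL} A.~Eremenko and M.~Lyubich, \emph{Dynamical properties of some classes of
entire functions}, Ann. Inst. Fourier \textbf{42} (1992), 989--1020.

\bibitem[Kat93]{K} H.~Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math.
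\textbf{45} (1993), 576--598.

\bibitem[Ma79]{Ma} R.~Ma\~n\'e, \emph{Expansive homeomorphisms and topological dimension}, Trans.
Amer. Math. Soc. \textbf{252} (1979), 313--319.

\bibitem[MvS93]{dMvS} W.~de Melo and S.~van Strien, \emph{One-dimensional dynamics}, Springer,
1993.

\bibitem[Mih10]{M1} H.~Mihaljevi\'c-Brandt, \emph{A landing theorem for dynamic rays of
geometrically finite entire functions}, J. Lond. Math. Soc. (2) \textbf{81} (2010), 696--714.

\bibitem[Mih12]{M2} H.~Mihaljevi\'c-Brandt, \emph{Semiconjugacies, pinched Cantor bouquets and
hyperbolic orbifolds}, Trans. Amer. Math. Soc. \textbf{364} (2012), 4053--4083.

\bibitem[Mil06]{Mi} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton
University Press, 2006.

\bibitem[Par23]{PS} L.~Pardo-Sim\'on, \emph{Splitting hairs with transcendental entire functions},
Int. Math. Res. Not. (2023).

\bibitem[Prz98]{Pr} F.~Przytycki, \emph{Iterations of holomorphic Collet--Eckmann maps: conformal
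and invariant measures}, Trans. Amer. Math. Soc. \textbf{350} (1998), 717--742.

\bibitem[QW25]{QW} W.~Qiu and L.~Wang, \emph{Bounded Fatou components of cosine functions},
arXiv:2511.20010.

\bibitem[Rem09]{R} L.~Rempe, \emph{Rigidity of escaping dynamics for transcendental entire
functions}, Acta Math. \textbf{203} (2009), 235--267.

\bibitem[RvS11]{RvS} L.~Rempe and S.~van Strien, \emph{Absence of line fields and Ma\~n\'e's
theorem for nonrecurrent transcendental functions}, Trans. Amer. Math. Soc. \textbf{363} (2011),
203--228; arXiv:0802.0666.

\bibitem[Riv07]{RL} J.~Rivera-Letelier, \emph{A connecting lemma for rational maps satisfying a
no-growth condition}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 595--636.

\bibitem[RS14]{RLS} J.~Rivera-Letelier and W.~Shen, \emph{Statistical properties of
one-dimensional maps under weak hyperbolicity assumptions}, Ann. Sci. \'Ec. Norm. Sup\'er.
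\textbf{47} (2014), 1027--1083.

\bibitem[RRRS11]{RRRS} G.~Rottenfu{\ss}er, J.~R\"uckert, L.~Rempe and D.~Schleicher,
\emph{Dynamic rays of bounded-type entire functions}, Ann. of Math. \textbf{173} (2011), 77--125.

\bibitem[YZZ25]{YZZ} F.~Yang, G.~Zhang and Y.~Zhang, \emph{Local connectivity of Julia sets of
some transcendental entire functions with Siegel disks}, arXiv:2505.04944.

\bibitem[Zha05]{Z} G.~Zhang, \emph{On the dynamics of $e^{2\pi i\theta}\sin(z)$}, Illinois J.
Math. \textbf{49} (2005), 1171--1179.
\end{thebibliography}
\end{document}
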